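\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Flag-transitive symmetric $2$-designs]{Flag-transitive, point-imprimitive symmetric $2$-$(v,k,\lambda)$ designs with $v$ a power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
Let $\D$ be a symmetric $2$-$(v,k,\lambda)$ design, with $v>2^{40}$ a power of $2$, that has a non-solvable, flag-transitive, point-imprimitive automorphism group. We determine $\D$ up to isomorphism, except in one case involving $G_2(2^e)$, which is reduced to a linear problem. The main family in the classification is new and is indexed by pairs of alternating forms. For $v=16^e$ it contains more than $2^{(e-1)^2}/e$ pairwise non-isomorphic designs. Hence the number of flag-transitive symmetric designs with given parameters is not bounded by any polynomial in $v$.
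\end{abstract}

\maketitle

\section{Introduction and Main Results}

A \emph{symmetric $2$-$(v,k,\lambda)$ design} $\D$ has $v$ points and $v$ blocks, each block being a set of $k$ points, and any two points lie in exactly $\lambda$ blocks. We always assume $2<k<v-1$. A \emph{flag} is an incident point-block pair. A group $G$ of automorphisms of $\D$ is \emph{flag-transitive} if it has a single orbit on flags, and \emph{point-imprimitive} if it preserves a non-trivial partition $\Sigma$ of the points. The members of $\Sigma$ are called \emph{classes}.

A flag-transitive group is point-primitive when $\lambda=1$, by Higman and McLaughlin \cite{HM}. Davies \cite{Da} proved that each $\lambda$ admits only finitely many point-imprimitive examples, and explicit bounds were given by O'Reilly Regueiro \cite{ORR} and by Praeger and Zhou \cite{PZ}. The symmetric examples have been determined for $\lambda\leq 4$ in \cite{ORR,PZ,P,LPR}, and for $\lambda\leq 10$, up to two parameter sets, by Mandi\'c and \v{S}uba\v{s}i\'c \cite{MS}. Montinaro \cite{Mo1,Mo2} settled the range $k>\lambda(\lambda-3)/2$, which contains eight designs. Galici and Montinaro \cite{GM} treated $v<100$ and found two further designs on $64$ points.

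These results concern ranges that contain finitely many examples. Infinite families do exist. One consists of the complements of the point-hyperplane designs of $PG_{2n-1}(2)$, see \cite{CK,Da}. Another consists of Kantor's symplectic designs $S^-(n)$ \cite{Ka75}, with parameters
\begin{equation}\label{par}
(v,k,\lambda)=\left(q^2,\ \tfrac12 q(q-1),\ \tfrac14 q(q-2)\right),\qquad q=2^n,
\end{equation}
for which Cameron and Praeger \cite{CP} found a flag-transitive, point-imprimitive group. Each family has one member for each parameter set. Many other designs have the parameters \eqref{par}, see \cite{Ka83}, but we know of no result in the literature showing that the number of \emph{flag-transitive} symmetric designs with given parameters is unbounded.

In this paper we study the case where $v$ is a power of $2$, with no hypothesis on $k$ or $\lambda$. Let $V$ be an $n$-dimensional $\F_2$-space with dual $V^*$. A \emph{twist} is a function $c:V\times V\to\F_2$ vanishing on the diagonal. The design $\D(c)$ has points $(x,u)$ and blocks $[y,w]$, with $x,y\in V$ and $u,w\in V^*$, and
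\[
(x,u)\in[y,w]\iff \langle x+y,u+w\rangle+c(x,y)=1 .
\]
This is an instance of the constructions of Wallis \cite{Wa}, Fon-Der-Flaass \cite{FDF} and Cameron and Praeger \cite{CP}. If $c$ depends only on $x+y$, then $\D(c)$ is the development of a McFarland difference set \cite{McF}. In particular $\D(0)=S^-(n)$. We use the following twists, where $F=\F_{2^e}$.
\begin{enumerate}
\item[(a)] The twist $\iota$ takes the value $1$ whenever $x\neq y$.
\item[(b)] If $V=F^2$, put $\omega(x,y)=x_1y_2+x_2y_1$ and $Q(x)=x_1x_2$. For $\eps\in\F_2$ and quadratic forms $\varphi_1,\varphi_2:F\to\F_2$ on the $\F_2$-space $F$, put
\[
c_{\eps,\varphi_1,\varphi_2}(x,y)=\eps\,\iota(x,y)+\varphi_1\big(\omega(x,y)\big)+\varphi_2\big(Q(x)+Q(y)\big).
\]
\item[(c)] If $V=F^3$, put $c_3(x,y)=\Tr(x_1x_2x_3)+\Tr(y_1y_2y_3)$. The design $\D(c_3)$ is the one attached to a cubic bent function by Dillon and Schatz \cite{DS}.
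\end{enumerate}
Two twists are \emph{equivalent} if their sum has the form $\langle x+y,\alpha(x)+\beta(y)\rangle$ for some maps $\alpha,\beta:V\to V^*$. Our results are the following.

\begin{theorem}\label{main}
Let $\D$ be a symmetric $2$-$(v,k,\lambda)$ design with a non-solvable, flag-transitive, point-imprimitive automorphism group. If $v>2^{40}$ is a power of $2$, then $\D$ has parameters \eqref{par} and is isomorphic to $\D(c)$, where one of the following holds:
\begin{enumerate}
\item $c=0$ or $c=\iota$.
\item $n=2e$ and $c=c_{\eps,\varphi_1,\varphi_2}$.
\item $n=3e$ and $c=c_3$ or $c=\iota+c_3$.
\item $n=6e$ and the equivalence class of $c$ is invariant under $V:G_2(2^e)$.
\end{enumerate}
Conversely, each of these designs has such a group.
\end{theorem}

Let $\dot\varphi$ denote the alternating form obtained by polarizing $\varphi$.

\begin{theorem}\label{iso}
Let $n=2e\geq 22$. Then $\D(c_{\eps,\varphi_1,\varphi_2})\cong\D(c_{\eps',\varphi_1',\varphi_2'})$ if and only if $\eps=\eps'$ and some element of $\Gamma L_1(2^e)$ maps $(\dot\varphi_1,\dot\varphi_2)$ to $(\dot\varphi_1',\dot\varphi_2')$. Hence, for $v=16^e$, there are more than
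\[
2^{(e-1)^2}/e=v^{(1/16-o(1))\log_2v}
\]
pairwise non-isomorphic flag-transitive, point-imprimitive symmetric designs with parameters \eqref{par}.
\end{theorem}

\begin{corollary}\label{count}
Let $n\geq21$ and $6\nmid n$. Up to isomorphism, the number of symmetric designs on $4^n$ points with a non-solvable, flag-transitive, point-imprimitive group is $2$ if $(n,6)=1$, is $4$ if $n\equiv3\pmod 6$, and is $2^{n^2/4+O(n)}$ if $n$ is even.
\end{corollary}

Two cases are not settled here. The invariant classes in Theorem \ref{main}(4) form a vector space, for which we do not give a basis. We also do not treat solvable groups, which induce a subgroup of $A\Gamma L_1(q)$ on $\Sigma$.

The proof is organized as follows. In Section 2 we show that $\D(c)$ is flag-transitive whenever the class of $c$ is invariant under a $2$-transitive affine group. In Section 3 we find all classes invariant under $V:SL_m(2^e)$, for $m=2$ and for $m$ odd. In Section 4 we start from an arbitrary design as in Theorem \ref{main}. Following \cite{LPR,Mo1}, we take a minimal normal subgroup inside the kernel of the action on $\Sigma$, and we prove that it is regular on each class. In Section 5 we show that the design induced on a class consists of the points and hyperplanes of $AG_n(2)$, so that the overlap number of \cite{Mo1} is $q/2$. This identifies $\D$ with some $\D(c)$. The isomorphism problem is solved in Section 6. Sections 4--6 use the classification of the finite $2$-transitive groups.

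\section{The designs $\D(c)$}

Let $\T$ be the space of the twists $\langle x+y,\alpha(x)+\beta(y)\rangle$, and write $c\equiv c'$ if $c+c'\in\T$. For $\gamma\in AGL(V)$ put $c^\gamma(x,y)=c(\gamma x,\gamma y)$. This action preserves $\T$. Put $\Delta_x=\{(x,u):u\in V^*\}$ and $\B_y=\{[y,w]:w\in V^*\}$. The blocks that miss $\Delta_y$ are precisely those in $\B_y$. We assume $n\geq3$.

\begin{lemma}\label{maps}
$\D(c)$ is a symmetric design with parameters \eqref{par}. The isomorphisms $\D(c')\to\D(c)$ that preserve $\{\Delta_x:x\in V\}$ are precisely the maps
\begin{equation}\label{form}
(x,u)\mapsto\big(\gamma x,\gamma^*(u+\alpha(x))\big),\qquad [y,w]\mapsto\big[\gamma y,\gamma^*(w+\beta(y))\big],
\end{equation}
where $\gamma\in AGL(V)$, $\gamma^*$ is the contragredient of the linear part of $\gamma$, and $c^\gamma+c'=\langle x+y,\alpha(x)+\beta(y)\rangle$.
\end{lemma}

\begin{proof}
A block of $\B_y$ meets $\Delta_x$, for $x\neq y$, in an affine hyperplane with normal vector $x+y$. So $k=q(q-1)/2$. Two points of $\Delta_x$ lie in $q/2$ blocks of $\B_y$ for $q/2-1$ values of $y$, and in no other block. A point of $\Delta_x$ and a point of $\Delta_{x'}$ lie in $q/4$ blocks of $\B_y$ for each $y\neq x,x'$. Both counts give $q(q-2)/4$.

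An isomorphism preserving the classes induces the same permutation $\gamma$ of $V$ on the $\Delta_x$ and on the $\B_y$. Its restriction to $\Delta_x$ preserves hyperplanes, so it is affine. Hence it acts linearly on the normal vectors, and it sends $x+y$ to $\gamma x+\gamma y$. Thus $\gamma$ is affine and the restriction has linear part $\gamma^*$. The same holds for the blocks. Finally, \eqref{form} preserves incidence exactly when the stated equation holds.
\end{proof}

\begin{lemma}\label{ft}
If the class of $c$ is invariant under a $2$-transitive subgroup of $AGL(V)$, then the automorphisms \eqref{form} of $\D(c)$ with $\gamma$ in this subgroup form a flag-transitive, point-imprimitive group.
\end{lemma}

\begin{proof}
It suffices to prove transitivity on the flags between $\Delta_x$ and $\B_y$, for fixed $x\neq y$. Take $\gamma=1$ and $\alpha(x)=\beta(x)=Mx+u_0$, where $M:V\to V^*$ is linear and $\langle z,Mz\rangle=0$ for all $z$. This automorphism adds $M(x+y)$ to $u+w$, and $M(x+y)$ ranges over the annihilator of $x+y$. Since $u_0$ is arbitrary, the assertion follows.
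\end{proof}

Let $A$ be the space of functions $V\to\F_2$, and let $A_d$ consist of those of degree at most $d$.

\begin{lemma}\label{triv}
Let $\ell\in V^*$ and $h\in A$. Then the following hold:
\begin{enumerate}
\item $\ell(x+y)h(x)$ and $\ell(x+y)h(y)$ lie in $\T$.
\item $\ell(x+y)b(x,y)\in\T$ for each alternating bilinear form $b$.
\item If $h\in A_2$ and $h(0)=0$, then $h(x+y)\in\T$.
\item $h(x)+h(y)\in\T$ if and only if $h\in A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition of $\T$. The identities
\begin{gather*}
\ell(x+y)b(x,y)=\ell(x)b(x,x+y)+\ell(y)b(y,x+y),\\
\ell(x+y)\ell'(x+y)=\ell(x+y)\ell'(x)+\ell(x+y)\ell'(y),\\
\ell(x)\ell'(x)+\ell(y)\ell'(y)=\ell(x+y)\ell'(x)+\ell'(x+y)\ell(y)
\end{gather*}
give (2), (3) and one direction of (4). Suppose that $h(x)+h(y)=\langle x+y,\alpha(x)+\beta(y)\rangle$. Then $h(x)+\langle x+y,\alpha(x)\rangle$ is affine in $x$ for each $y$. Varying $y$ shows that $\alpha$ is affine, and then $y=0$ gives $h\in A_2$.
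\end{proof}

\begin{proposition}\label{ex}
The class of $\iota$ is invariant under $AGL(V)$, and that of $c_3$ is invariant under $V:SL_3(F)$. The class of $c_{\eps,\varphi_1,\varphi_2}$ is invariant under $V:SL_2(F)$, and it depends only on $(\eps,\dot\varphi_1,\dot\varphi_2)$.
\end{proposition}

\begin{proof}
The first assertion is clear. The third derivative of $\Tr(x_1x_2x_3)$ is the trilinear form $\Tr\circ\det$. So an element of $V:SL_3(F)$ changes this function by an element of $A_2$, and Lemma \ref{triv}(4) applies.

Let $\xi(x,y)$ be $\omega(x,y)$ or $Q(x)+Q(y)$, and let $\gamma\in V:SL_2(F)$. Then
\[
\xi(\gamma x,\gamma y)=\xi(x,y)+\eta(x+y)
\]
for some additive map $\eta:V\to F$. Indeed, $\omega(x+t,y+t)=\omega(x,y)+\omega(x+y,t)$, and $Q\circ\gamma+Q$ is affine over $\F_2$ because $Q$ polarizes to $\omega$. Hence $\gamma$ changes $\varphi(\xi)$ by
\[
\dot\varphi\big(\xi(x,y),\eta(x+y)\big)+\varphi\big(\eta(x+y)\big).
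\]
The first term lies in $\T$ by Lemma \ref{triv}(1),(2), and the second by Lemma \ref{triv}(3). If $\dot\varphi=0$, then $\varphi$ is additive, and $\varphi(\xi)\in\T$ by the identity $\omega(x,y)=\omega(x,x+y)$ or by Lemma \ref{triv}(4).
\end{proof}

\section{The invariant twists}

In this section $n\geq21$. We identify functions on $V\times V$ with elements of $A\otimes A$, and call them \emph{negligible} if they lie in $\N=A_1\otimes A+A\otimes A_1$. Note that $\T\subseteq\N$.

\begin{lemma}\label{struct}
Let $c$ be a twist. Then the following hold:
\begin{enumerate}
\item If $c$ is negligible, then $c\equiv h(x)+h(y)$ for some $h\in A$.
\item If the class of $c$ is invariant under translations, then
\begin{equation}\label{dec}
c\in g(x+y)+b(x,y)+\N
\end{equation}
for some $g\in A$ and $b\in A_2\otimes A_2$. The function $g$ is unique modulo $A_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
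(1) Write $c=h_1(x)+h_2(y)+\langle y,\alpha(x)\rangle+\langle x,\beta(y)\rangle$. Adding $\langle x+y,\alpha(x)+\beta(y)\rangle$ leaves a function of $x$ plus a function of $y$, and this sum vanishes on the diagonal.

(2) Let $\partial_1,\dots,\partial_n$ be the difference operators along a basis of $V$, and put $\partial_I=\prod_{i\in I}\partial_i$. Then $\N$ is the common kernel of the operators $\partial_I^x\partial_J^y$ with $|I|=|J|=2$. So $\psi_{I,J}=\partial^x_I\partial^y_Jc$ is invariant under translations, that is, it is a function of $x+y$.

On $\psi_{I,J}$ the operators $\partial_l^x$ and $\partial_l^y$ therefore agree. Hence $\partial_l\psi_{I,J}=0$ for $l\in I\cup J$, and otherwise $\partial_l\psi_{I,J}$ is unchanged when $l$ is exchanged with an element of $I$ or of $J$. It follows that $\partial_l\psi_{I,J}=0$ unless $W=I\cup J\cup\{l\}$ has five elements, in which case it depends only on $W$. Call it $\psi_W$. For $l\in W$ and $l'\notin W$ we have
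\[
\partial_l\psi_W=0,\qquad \partial_{l'}\psi_W=\partial_l\psi_{(W\setminus\{l\})\cup\{l'\}}.
\]
Thus $\partial_{W'}\mapsto\partial_{W'\setminus W}\psi_W$, for $W\subseteq W'$, is a well-defined module homomorphism from the ideal of $\F_2[V]$ spanned by the $\partial_{W'}$, $|W'|\geq5$, into $A$. The module $A\cong\F_2[V]$ is injective, so there is $g\in A$ with $\partial_Wg=\psi_W$ for all $W$.

Now $\partial_I^x\partial_J^y\big(c+g(x+y)\big)$ is constant for all $I,J$, and this gives \eqref{dec}. Conversely, \eqref{dec} forces $\partial_Wg=\psi_W$, which determines $g$ modulo $A_4$.
\end{proof}

For a class invariant under translations we define
\[
\eps(c)=\sum_{z\in V}g(z),
\]
with $g$ as in \eqref{dec}. This is well defined, additive and invariant under $AGL(V)$, and $\eps(\iota)=1$. Moreover, $\eps(c)=0$ if and only if $g\in A_{n-1}$.

Let $V=F^m$, $r=|F|=2^e$ and $S=SL_m(F)$. In the next proof we allow functions to take values in $F$. This does not change the dimension of a space of invariants, and Lemmas \ref{triv} and \ref{struct} extend by linearity. The monomials $z_1^{a_1}\cdots z_m^{a_m}$ with $0\leq a_l\leq r-1$ form a basis of $A$, and the degree of a monomial is the sum of the binary weights of its exponents. If $V_i=\langle z_1^{2^i},\dots,z_m^{2^i}\rangle$, then
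\begin{equation}\label{gr}
A_d/A_{d-1}\cong\bigoplus_{d_0+\dots+d_{e-1}=d}\Lambda^{d_0}V_0\otimes\dots\otimes\Lambda^{d_{e-1}}V_{e-1}.
\end{equation}
By Steinberg's tensor product theorem \cite[\S5.4]{KL}, each summand is an absolutely irreducible $S$-module, whose isomorphism type determines the $d_i$ modulo $m$. So the invariants of $S$ in \eqref{gr} are spanned by the monomials $(z_1\cdots z_m)^a$ of degree $d$. We also use the following elementary fact:
\begin{equation}\label{wt}
\text{a non-empty sum of fewer than $e$ powers of $2$ is not divisible by $2^e-1$.}
\end{equation}

\begin{theorem}\label{inv}
Let $m=2$, or let $m\geq3$ be odd, and suppose that the class of $c$ is invariant under $V:S$. Then one of the following holds, with $\eps=\eps(c)$:
\begin{enumerate}
\item $m\geq5$ and $c\equiv\eps\iota$.
\item $m=3$ and $c\equiv\eps\iota+\Tr(\kappa x_1x_2x_3)+\Tr(\kappa y_1y_2y_3)$ for some $\kappa\in F$.
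\item $m=2$ and $c\equiv c_{\eps,\varphi_1,\varphi_2}$. The triple $(\eps,\dot\varphi_1,\dot\varphi_2)$ is determined by $c$, and it is zero if $c$ is negligible.
\end{enumerate}
\end{theorem}

\begin{proof}
Adding $\eps\iota$, we may assume that $\eps(c)=0$. Let $C$ be the diagonal subgroup of $S$. A monomial is $C$-invariant if and only if its exponents are congruent modulo $r-1$. We proceed in four steps.

\smallskip
\noindent\textbf{(1). We may take $g=0$ in \eqref{dec}.}

The function $g$ is $S$-invariant modulo $A_4$. As $|C|$ is odd, we may assume that $g$ is $C$-invariant. Suppose that $g$ has degree $d\geq5$. We have $d<n$, and the terms of degree $d$ form an invariant in \eqref{gr}. So $g$ involves a monomial $(z_1\cdots z_m)^a$ of degree $d$, with $0<a<r-1$. Choose $i$ such that the $i$-th binary digit of $a$ is $1$ and the next one, in cyclic order, is $0$.

Substitute $z_1+tz_2$ for $z_1$ in $g$ and expand in powers of $t\in F$. The coefficient of $t^{2^i}$ lies in $A_4$. It involves the monomial
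\[
z_1^{a-2^i}z_2^{a+2^i}z_3^a\cdots z_m^a,
\]
with the exponent of $z_2$ reduced modulo $r-1$, because no other $C$-invariant monomial has $z_1$-exponent $a$. This monomial has degree $d-1$. Hence $d=5$, so $m=5$ and $e\geq5$.

In that case, a monomial in $x$ and $y$ of total degree $4$ omits one of the five coordinates, so it is not $C$-invariant by \eqref{wt}. Since $b$ is $C$-invariant modulo $\N$, it is negligible. Thus $g(x+y)$ is $S$-invariant modulo $\N$, which means that $g$ is $S$-invariant modulo $A_3$. The displayed monomial of degree $4$ contradicts this. Therefore $g\in A_4$, and $g(x+y)$ can be absorbed in $b+\N$.

From now on we regard $b$ as an $S$-invariant element of $(A_2/A_1)^{\otimes2}$, where
\[
A_2/A_1\cong\bigoplus_i\Lambda^2V_i\oplus\bigoplus_{i<j}V_i\otimes V_j .
\]

\smallskip
\noindent\textbf{(2). The assertion holds for $m$ odd.}

No summand of $A_2/A_1$ is dual to a summand, so $b=0$. By Lemma \ref{struct}(1), $c\equiv h(x)+h(y)$. By Lemma \ref{triv}(4), $h$ is invariant modulo $A_2$ under $V:S$. Invariance under translations gives $h\in A_3$. The invariants of $S$ in $A_3/A_2$ are zero for $m\geq5$. For $m=3$ they form a space of dimension $e$, whose $\F_2$-valued members are the functions $\Tr(\kappa z_1z_2z_3)$.

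\smallskip
\noindent\textbf{(3). For $m=2$ the twists $c_{0,\varphi_1,\varphi_2}$ give $e(e-1)$ independent classes.}

Put $Q_i=Q^{2^i}$ and $\omega_i=\omega^{2^i}$. The modules $\Lambda^2V_i=\langle Q_i\rangle$ are trivial. The modules $V_i\otimes V_j$ are non-trivial, self-dual and pairwise non-isomorphic. Hence the invariants in $(A_2/A_1)^{\otimes2}$ have the basis
\[
Q_i(x)Q_j(y)\quad(\text{all }i,j),\qquad \omega_i(x,y)\omega_j(x,y)\quad(i<j).
\]
Up to an additive function, a quadratic form on $F$ is $\sum_{i<j}a_{ij}\xi^{2^i+2^j}$, and the $a_{ij}$ determine and are determined by its polar form. So the images of the twists $c_{0,\varphi_1,\varphi_2}$ span the $e(e-1)$ independent elements
\[
\omega_i\omega_j,\qquad Q_i(x)Q_j(y)+Q_j(x)Q_i(y)\qquad(i<j),
\]
and the image determines $(\dot\varphi_1,\dot\varphi_2)$.

\smallskip
\noindent\textbf{(4). For $m=2$ there are no further classes.}

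By (3), it suffices to prove that $c\equiv0$ when $b=\sum_{i\leq j}b_{ij}Q_i(x)Q_j(y)$. By Lemma \ref{struct}(1),
\[
c\equiv\sum_{i\leq j}b_{ij}Q_i(x)\big(Q_j(x)+Q_j(y)\big)+h(x)+h(y).
\]
For $\gamma\in V:S$, the function $\eta=Q\circ\gamma+Q$ lies in $A_1$. By Lemma \ref{triv}(1), $\gamma$ changes $Q_i(x)(Q_j(x)+Q_j(y))$ by $(\eta^{2^i}Q_j)(x)+(\eta^{2^i}Q_j)(y)$ modulo $\T$. So Lemma \ref{triv}(4) yields
\begin{equation}\label{coc}
h\circ\gamma+h+\sum_{i\leq j}b_{ij}\,\eta^{2^i}Q_j\in A_2 .
\end{equation}

If $\gamma$ is the translation by $t$, then $\eta=\omega(x,t)+Q(t)$. Take the difference of \eqref{coc} along a second vector $s$. The second difference of $h$ is symmetric in $s$ and $t$, so
\[
\sum_{i<j}b_{ij}\big(\omega_i(x,t)\omega_j(x,s)+\omega_i(x,s)\omega_j(x,t)\big)\in A_1 .
\]
For $s=(1,0)$ and $t=(0,1)$ the terms are distinct quadratic monomials. Hence $b_{ij}=0$ for $i<j$.

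Since $\omega_i(x,t)Q_i(x)\in A_2$, it now follows from \eqref{coc} that $h\in A_3$. For $\gamma\in C$ we have $\eta=0$, and no cubic monomial is $C$-invariant. Thus $h\in A_2$. Finally, let $\gamma$ replace $x_1$ by $x_1+x_2$. Then $\eta=x_2^2$, and \eqref{coc} reads
\[
\sum_ib_{ii}\,x_1^{2^i}x_2^{2^i+2^{i+1}}\in A_2 .
\]
So all $b_{ii}$ vanish, and $c\equiv0$.
\end{proof}

\section{The structure of $G$}

\textbf{In this section and the next, $\D$ satisfies the hypotheses of Theorem \ref{main}, $G$ is the given group, and $\Sigma$ is a non-trivial $G$-invariant partition of the points.} We write $K=G(\Sigma)$ for the kernel of $G$ on $\Sigma$, and $G(\Delta)$ for the pointwise stabilizer of a class $\Delta$.

By a theorem of Mann \cite{Ma}, a symmetric design with $v$ a power of $2$ has parameters $(q^2,q(q\pm1)/2,q(q\pm2)/4)$, where $q=2^n$. Here $n\geq21$. By the classification of the $2$-transitive groups (see \cite{He} and \cite[Section 2]{Ka85}), a $2$-transitive group of degree $q$ is one of the following:
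\begin{enumerate}
\item[(i)] A group with socle $A_q$, or with socle $PSL_2(q-1)$ and $q-1$ prime. The socle is $2$-transitive.
\item[(ii)] An affine group whose linear part lies in $\Gamma L_1(q)$.
\item[(iii)] An affine group whose linear part $H$ satisfies $S\trianglelefteq H\leq\Gamma L_m(r)$. Here $q=r^m$, $r=2^e$, and $S$ is $SL_m(r)$ with $m\geq2$, or $Sp_m(r)$ with $m\geq4$, or $G_2(r)$ with $m=6$.
\end{enumerate}
In (iii), $S$ is transitive on the non-zero vectors and $H/S$ embeds in $\Gamma L_1(r)$. A normal subgroup of $H$ that does not contain $S$ centralizes $S$, and so consists of scalars.

\begin{lemma}\label{classes}
$\D$ has parameters \eqref{par}, and $\Sigma$ consists of $q$ classes $\Delta_x$ of size $q$. Each block misses one class and meets every other class in $q/2$ points. The group $G$ is $2$-transitive on $\Sigma$, and the stabilizer $G_x$ of $\Delta_x$ is $2$-transitive on $\Delta_x$.
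\end{lemma}

\begin{proof}
By flag-transitivity, the non-empty intersections of blocks with classes have a constant size $k_0$, and $\lambda(|\Delta|-1)=k(k_0-1)$, see \cite{PZ}. In lowest terms $k/\lambda=(q\pm1)/(q/2\pm1)$. So $q\pm1$ divides $|\Delta|-1$, where $|\Delta|$ is a power of $2$ and $1<|\Delta|<q^2$. This forces the minus sign, $|\Delta|=q$ and $k_0=q/2$.

Thus a block meets $q-1$ classes, and its stabilizer is transitive on them. So $G$ is $2$-transitive on $\Sigma$. If $O$ is a non-trivial orbit of the stabilizer of a point and $B$ is a block on that point, then $\lambda|O|=k|B\cap O|$. Hence $q-1$ divides $|O|$, and the last assertion follows.
\end{proof}

Let $\B_y$ be the set of blocks that miss $\Delta_y$. These sets form a $G$-invariant partition of the blocks, with kernel $K$. So each statement about the $\Delta_x$ has a dual about the $\B_y$. For $x\neq y$, the stabilizer $G_{xy}$ is transitive on the flags between $\Delta_x$ and $\B_y$.

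Let $M_{xy}$ be the $\Delta_x\times\B_y$ matrix with entry $-1$ at flags and $1$ elsewhere. For $x\neq y$ its row and column sums are zero. As $v=4(k-\lambda)$, the matrices $M_{xy}$ together form a Hadamard matrix. Therefore
\begin{equation}\label{had}
\sum_{y\neq x}M_{xy}M_{xy}^{\top}=q^2I-qJ ,
\end{equation}
where $J$ is the all-one matrix. Part (1) of the next lemma is the analogue of \cite[Lemma 3.6(1)]{Mo1}.

\begin{lemma}\label{kernel}
The following hold:
\begin{enumerate}
\item $G(\Delta_x)\leq K$.
\item $K$ is not $2$-transitive on $\Delta_x$.
\item $K\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbits of $G(\Delta_x)$ on the other classes have a common length dividing $q-1$. The integer matrix $M_{xy}M_{xy}^\top$ is constant as $y$ ranges over such an orbit. So the length also divides $q$ by \eqref{had}, and it equals $1$.

(2) Otherwise the off-diagonal entries of $M_{xy}M_{xy}^\top$ are all equal. Its diagonal entries are $q$ and its row sums are zero. So the common value is $-q/(q-1)$, which is not an integer.

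(3) If $K=1$, then $G$ is one of the groups (i)--(iii), and $G_x$ is faithful on $\Delta_x$ by (1). So $G_x$ has a minimal normal subgroup isomorphic to $A_q$, to $PSL_2(q-1)$ or to $\F_2^{\,n}$. But a minimal normal subgroup of a point stabilizer in (i)--(iii) is $A_{q-1}$, or $S$, or is metacyclic.
\end{proof}

\begin{proposition}\label{red}
The following hold:
\begin{enumerate}
\item $G^\Sigma=V:H$ is as in {\rm(iii)}.
\item $G$ has a normal $2$-subgroup $P$ that induces the translation group $V$ on $\Sigma$.
\item $G$ has an elementary abelian normal subgroup $T\leq Z(P)$ that is regular on each $\Delta_x$ and on each $\B_y$.
\item $L=G/P$ acts faithfully on $T$ as the linear part of a group in {\rm(iii)}. The natural map $L\to H$ sends the last term of the derived series of $L$ isomorphically onto $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{kernel}, $K$ induces on $\Delta_x$ a non-trivial normal subgroup of $G_x^{\Delta_x}$ that is not $2$-transitive. So $G_x^{\Delta_x}$ is affine, and $K^{\Delta_x}$ contains its translations. Let $L$ and $K_0$ be the linear parts of these two groups. Then $K_0$ is solvable, and hence so is $K$. Thus $G^\Sigma$ is non-solvable.

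By Lemma \ref{kernel}(1), $G_x^\Sigma\cong L/K_0$. Now $A_{q-1}$ is not a composition factor of $L$, and a solvable quotient of $L$ has order at most $n(q-1)$. This excludes (i) for $G^\Sigma$, and (1) follows. Consequently $L$ is non-solvable and $K_0$ consists of scalars. The simple groups arising in (iii) are pairwise non-isomorphic, so the last term of the derived series of $L$ maps isomorphically onto $S$. The dual statements hold for $\B_y$.

Let $T$ be a minimal normal subgroup of $G$ contained in $K$. It is abelian, so it induces the translation group on each $\Delta_x$ and each $\B_y$. Let $x\neq y$. The matrix $M_{xy}$ intertwines the two permutation modules of $T$ and has zero line sums. So some non-trivial character $\chi$ of $T$ occurs in both modules. If an element of $K$ has trivial linear part on one of $\Delta_x$ and $\B_y$, then it fixes $\chi$. Its linear part on the other is then a scalar fixing $\chi$, and is trivial as well.

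Hence the elements of $K$ with trivial linear part on one class form a subgroup $E$ that does not depend on the class. It is a normal $2$-subgroup of $G$, and $K/E\cong K_0$ is cyclic of odd order. Since $V$ lies in the derived group of $G^\Sigma$, it centralizes $K/E$. So the preimage of $V$ in $G$ has a normal Sylow $2$-subgroup $P$, with $P\cap K=E$. This gives (2).

The minimal normal $2$-subgroup $T$ is centralized by $P$, which is transitive on $\Sigma$. So the kernel of $T$ on $\Delta_x$ does not depend on $x$, and is therefore trivial. The same holds for $\B_y$, and (3) follows. Finally, $G=PG_x$, and the kernel of $G_x$ on $T$ is $E$ by Lemma \ref{kernel}(1). Thus $G/P\cong G_x/E\cong L$, which gives (4).
\end{proof}

\section{The designs induced on the classes}

The aim of this section is to show that $\D\cong\D(c)$. We index the classes by $V=F^m$, where $|F|=r=2^e$, and we regard $S$ as a subgroup of $L$. Choosing origins, we identify each $\Delta_x$ and each $\B_y$ with the additive group $T$. An element $\gamma\in G$ then acts by
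\[
(x,u)\mapsto\big(\gamma x,\gamma_Tu+\alpha_\gamma(x)\big),\qquad [y,w]\mapsto\big[\gamma y,\gamma_Tw+\beta_\gamma(y)\big],
\]
where $\gamma_T$ is its action on $T$.

For $x\neq y$ there is a set $X_{xy}\subset T$ of size $q/2$ such that $(x,u)\in[y,w]$ if and only if $u+w\in X_{xy}$. The group $G_{xy}$ acts on $T$ by the affine maps
\begin{equation}\label{aff}
\tau\mapsto\gamma_T\tau+\alpha_\gamma(x)+\beta_\gamma(y),
\end{equation}
and $X_{xy}$ is one of its orbits.

Put $z=x+y$, and let $T_z$ be the subgroup of translations that preserve $X_{xy}$. It depends only on $z$, because $P$ centralizes $T$. Let $Z_{xy}$ be the affine space $T/T_z$ with the action \eqref{aff}, and let $\bar X$ be the image of $X_{xy}$ in it. No non-trivial translation preserves $\bar X$. In particular $E=P\cap K$ acts trivially on $Z_{xy}$, so the action is one of the stabilizer $L_z\cong G_{xy}/E$.

Put $R=S_z$ and $N=O_2(R)$. The group $R$ is normal in $L_z$, its index divides $e(r-1)$, and $|\bar X|$ is a power of $2$. Hence
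\begin{equation}\label{few}
\text{$R$ has at most $e$ orbits on $\bar X$, and their length is a power of $2$.}
\end{equation}

The $\F_2S$-module $T$ is the natural module twisted by an automorphism of $S$. So it is of one of the following types.
\begin{enumerate}
\item[I.] $T\cong V^*$. Let $T_1$ be the annihilator of $Fz$. Then $R$ is trivial on the vector space $T/T_1$, which has order $r$.
\item[II.] $S=SL_m(r)$ with $m\geq3$ and $T\cong V$, or $S=Sp_4(r)$ and $T$ is twisted by a graph automorphism. Let $T_1=C_T(N)$. Then $N$ is trivial on the vector space $T/T_1$, which is a natural module for $R/N\cong SL_{m-1}(r)$ or $SL_2(r)$ respectively.
\end{enumerate}
In both types the linear $R$-orbit of any $\tau\notin T_1$ contains $\tau+T_1$. Since $T_z$ is $R$-invariant, either $T_1\leq T_z$ or $T_z\leq T_1$. In the latter case \eqref{aff} induces an action of $R$ on the affine space $T/T_1$.

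\begin{lemma}\label{torus}
Suppose that $T_z\leq T_1$. Then $R$ acts trivially on the affine space $T/T_1$ in type {\rm I}, and $N$ does so in type {\rm II}.
\end{lemma}

\begin{proof}
The group in question acts by translations. In type I with $m\geq3$ the group $R$ is perfect, and we are done. In type II with $S=SL_m(r)$ and $m\geq4$, the translations define a homomorphism of $R/N$-modules from $N$ to $T/T_1$. These modules are irreducible and non-isomorphic, so it is zero.

It remains to treat $SL_2(r)$, where $R=N$, together with $SL_3(r)$ and $Sp_4(r)$ in type II. Here $e\geq6$ and $N$ is elementary abelian. Put $\ell=Fz$ and take $z$ as the first basis vector. Let $\kappa$ generate $F^*$, and let $h\in S$ be
\[
\mathrm{diag}(\kappa,\kappa^{-1}),\qquad \mathrm{diag}(\kappa^2,\kappa^{-1},\kappa^{-1}),\qquad \mathrm{diag}(\kappa,1,1,\kappa^{-1})
\]
respectively. Then $\langle h\rangle$ normalizes $N$ and $T_1$ and is transitive on $\ell\setminus\{0\}$. So $T_s\leq T_1$ for all non-zero $s\in\ell$.

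Let $\tilde N$ be the preimage of $N$ in the stabilizer of $\Delta_0$. It fixes the classes indexed by $\ell$. For $x,y\in\ell$ define a homomorphism $\theta_{x,y}:\tilde N\to T/T_1$ by
\[
\theta_{x,y}(\nu)=\alpha_\nu(x)+\beta_\nu(y)+T_1 .
\]
It vanishes on $E$ if $x\neq y$. It also does so if $x=y$, since $\theta_{x,x}=\theta_{x,y}+\theta_{x',y}+\theta_{x',x}$ for distinct $x,x',y\in\ell$. Thus $\theta_{x,y}$ is defined on $N$, and we must show that it is zero.

An element of $P$ inducing a translation along $\ell$ centralizes $T$ and $\tilde N/E$. So $\theta_{x,y}$ depends only on $s=x+y$. Being a function of $x$ plus a function of $y$, it is an affine function of $s$ over $\F_2$. Its constant and linear parts are $h$-equivariant linear maps
\[
N\to T/T_1,\qquad \ell\otimes_{\F_2}N\to T/T_1 .
\]

Up to Galois conjugation, the eigenvalues of $h$ on $\ell$, $N$ and $T/T_1$ are $\kappa^a$, $\kappa^b$ and $\kappa^{-1}$. Here $(a,b)=(1,2)$ for $SL_2(r)$, $(a,b)=(2,3)$ for $SL_3(r)$, and $(a,b)=(1,1)$ or $(1,2)$ for $Sp_4(r)$. If one of the two maps were non-zero, then $r-1$ would divide a number of the form $2^ib+2^l$ or $2^ja+2^ib+2^l$. This is a sum of at most four powers of $2$, contrary to \eqref{wt}.
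\end{proof}

\begin{proposition}\label{typeI}
$T\cong V^*$ and $T_1\leq T_z$. Moreover, $R$ acts trivially on $Z_{xy}$.
\end{proposition}

\begin{proof}
Assume that $T$ is of type II. As $T/T_1$ is irreducible and $T_z\neq T$, we have $T_z\leq T_1$. By Lemma \ref{torus}, $R/N$ acts on the affine space $T/T_1$. By \eqref{few}, its orbits on the image of $X_{xy}$ have $2$-power length. A non-abelian simple group with a proper subgroup of $2$-power index is $A_{2^a}$ or $PSL_2(2^a-1)$ by \cite{Gu}, and $R/N$ is a quasisimple group with centre of odd order and with neither of these as a quotient. So $R/N$ fixes the image of $X_{xy}$ pointwise. But this image contains at least half of $T/T_1$, whereas $R/N$ has at most one fixed point. Hence $T$ is of type I.

Suppose that $T_z\leq T_1$. By Lemma \ref{torus} and \eqref{few}, $X_{xy}$ meets at most $e$ of the $r$ cosets of $T_1$. Since $|X_{xy}|=q/2$ and $e\leq r/2$, it is a union of cosets of $T_1$. So $T_1\leq T_z$ in any case. Therefore $R$ acts on $Z_{xy}$ by translations preserving $\bar X$, that is, trivially.
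\end{proof}

\begin{proposition}\label{hyper}
$X_{xy}$ is an affine hyperplane of $T$, and $\D\cong\D(c)$ for a twist $c$ whose class is invariant under $V:S$.
\end{proposition}

\begin{proof}
Identify $T$ with $V^*$ as an $S$-module. By Proposition \ref{typeI}, the annihilator of $T_z$ is $Yz$ for some non-zero $\F_2$-subspace $Y$ of $F$. As $S$ is transitive on the non-zero vectors, $Y$ does not depend on $z$.

A \emph{section} is a choice of a point $t(x,y)\in Z_{xy}$ for each pair $x\neq y$. The group $G$ permutes the sections. Let $G^0$ be the preimage of $S$ in $G$. It is transitive on the pairs, and $G^0_{xy}$ is trivial on $Z_{xy}$. So each point of $Z_{xy}$ extends to a unique $G^0$-invariant section. Given such a section, define for $s\in Y$ the twist
\[
c_s(x,y)=\langle s(x+y),t(x,y)\rangle .
\]
Invariance under $P$ shows that the class of $c_s$ is invariant under translations. So $s\mapsto\eps(c_s)$ is defined, and it is a linear form on $Y$.

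The other $G^0$-invariant sections are obtained by replacing $c_s$ with $c_s+\zeta(s)\iota$, where $\zeta$ ranges over the linear forms on $Y$. Since $\eps(\iota)=1$, exactly one $G^0$-invariant section $t$ satisfies $\eps(c_s)=0$ for all $s\in Y$.

We claim that $G$ fixes $t$. Let $\gamma\in G$, and let $c'_s$ be the twists of the image of $t$ under $\gamma$. This image is $G^0$-invariant, as $G^0\trianglelefteq G$. The linear part of $\gamma$ on $V$ and the contragredient of $\gamma_T$ induce the same automorphism of $S$, so they differ by a scalar. Hence, for each $s\in Y$, there is $s'\in Y$ with $(c'_s)^\gamma\equiv c_{s'}$. Thus $\eps(c'_s)=0$, and the claim follows from uniqueness.

So $G_{xy}$ fixes the point $t(x,y)$, and acts linearly on $Z_{xy}$ with this point as origin. A Sylow $2$-subgroup of $G_{xy}$ is transitive on $\bar X$ and fixes a non-zero linear form on $Z_{xy}$. Hence $\bar X$ lies in an affine hyperplane, and it equals that hyperplane by its size. Thus $|Y|=2$.

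Rescaling the identification of $T$ with $V^*$, we may assume that $Y=\F_2$. Then $X_{xy}=\{\tau:\langle x+y,\tau\rangle+c(x,y)=1\}$ for some twist $c$, so $\D\cong\D(c)$. The class of $c$ is invariant under $G^\Sigma$ by Lemma \ref{maps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{hyper}. If $S=G_2(r)$, we obtain (4). If $S=Sp_m(r)$, or $S=SL_m(r)$ with $m$ even, then $S$ contains $SL_2(r^{m/2})$ acting naturally on $V$. Theorem \ref{inv}(3) and Lemma \ref{maps} then give (2). If $S=SL_m(r)$ with $m$ odd, then Theorem \ref{inv} gives (1) or (3), since a non-zero $\kappa$ in Theorem \ref{inv}(2) is reduced to $1$ by a diagonal matrix. The converse follows from Lemma \ref{ft} and Proposition \ref{ex}.
\end{proof}

\section{Proof of Theorem \ref{iso}}

We first show that the partition can be recovered from the design. For distinct points $p_1,p_2$, let $\mu(p_1,p_2)$ be the number of ordered pairs of points $(p_3,p_4)$ such that every block contains $p_i$ for an even number of indices $i\in\{1,2,3,4\}$.

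\begin{lemma}\label{canon}
Suppose that the class of $c$ is invariant under a $2$-transitive subgroup of $AGL(V)$. If $c$ is negligible, then $\mu$ has the constant value $q^2/2$ on $\D(c)$. Otherwise $\mu(p_1,p_2)=q^2/2$ if and only if $p_1$ and $p_2$ lie in the same class $\Delta_x$.
\end{lemma}

\begin{proof}
Write $p_i=(x_i,u_i)$. The condition on the four points is that $\sum x_i=0$ and
\[
\sum c(x_i,y)=\Big\langle y,\sum u_i\Big\rangle+\sum\langle x_i,u_i\rangle\qquad\text{for all }y\in V .
\]
If $x_1=x_2$, this says that $x_3=x_4$, $u_3+u_4=u_1+u_2$ and $\langle x_1+x_3,u_1+u_2\rangle=0$. There are $q^2/2$ solutions.

Let $x_1\neq x_2$, choose $x_3$, and put $x_4=x_1+x_2+x_3$. There are no solutions unless $\sum c(x_i,y)$ is affine in $y$. If it is affine, then $u_3+u_4$ and $\langle x_1+x_2,u_3\rangle$ are prescribed, and there are $q/2$ solutions. So $\mu=q^2/2$ exactly when $\sum c(x_i,y)$ is affine in $y$ for every $x_3$. By $2$-transitivity, this holds for all pairs $x_1\neq x_2$ or for none. It holds for all of them if and only if $c$ is negligible.
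\end{proof}

\begin{lemma}\label{conj}
Let $V=F^2$ and $S=SL_2(F)$, with $n\geq22$. If $S\leq H\leq GL(V)$, then each $GL(V)$-conjugate of $S$ contained in $H$ is $H$-conjugate to $S$.
\end{lemma}

\begin{proof}
The group $V:H$ is as in (iii), with a normal subgroup $S^*$ of $H$ defined over a field $F_0$ and of dimension $m$. A conjugate $S'\leq H$ of $S$ is perfect, so $S'\leq S^*$. Its centralizer in $\mathrm{End}(V)$ is a field $F'\cong F$ containing $F_0$, and $S'=SL_2(F')$ is determined by $F'$.

Put $r_0=|F_0|$. We have $S^*\neq G_2(r_0)$, because that group has no element of order $r_0^3+1$. If $S^*=SL_m(F_0)$, then some $F_0$-linear map conjugates $F'$ to $F$. It can be given determinant $1$ by composing with an element of $GL_2(F)$, since the norm from $F$ to $F_0$ is onto. If $S^*=Sp_m(F_0)$, then the form of $S^*$ is the trace of an alternating $F$-form, and also the trace of an alternating $F'$-form. Choose an $F_0$-isomorphism $F'\to F$ and hyperbolic bases for these two forms. The semilinear map between the bases lies in $S^*$ and conjugates $F'$ to $F$.
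\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The group $\Gamma L_2(F)$ is generated by $S=SL_2(F)$ and the maps $(x_1,x_2)\mapsto(\kappa x_1^\sigma,x_2^\sigma)$, with $\kappa\in F^*$ and $\sigma\in\mathrm{Aut}(F)$. Such a map replaces $\omega$ and $Q$ by $\kappa\omega^\sigma$ and $\kappa Q^\sigma$. So $\Gamma L_2(F)$ acts on the triples $(\eps,\dot\varphi_1,\dot\varphi_2)$ through $\Gamma L_1(F)$. By Lemma \ref{maps}, triples in the same orbit give isomorphic designs.

Conversely, let $c$ and $c'$ be two of the twists, with $\D(c')\cong\D(c)$. By Lemma \ref{canon}, both are negligible or neither is. In the first case both triples are zero, by Theorem \ref{inv}(3). In the second case the isomorphism preserves the classes. So $c'\equiv c^\gamma$ for some $\gamma\in AGL(V)$ by Lemma \ref{maps}, and we may take $\gamma$ linear.

The stabilizer $H$ in $GL(V)$ of the class of $c$ contains both $S$ and $\gamma S\gamma^{-1}$. By Lemma \ref{conj}, we may multiply $\gamma$ by an element of $H$ so that it normalizes $S$. Then $\gamma\in\Gamma L_2(F)$, and the two triples lie in the same orbit by the uniqueness in Theorem \ref{inv}(3).

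Finally, there are $2^{1+e(e-1)}$ triples, and $|\Gamma L_1(F)|<e2^e$. So there are more than $2^{(e-1)^2}/e$ orbits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For $n$ even, all the designs are as in Theorem \ref{main}(2), and Theorem \ref{iso} applies. For $n$ odd, we must distinguish the designs in (1) and (3).

The twists $0$ and $c_3$ are negligible, while $\iota$ and $\iota+c_3$ are not. So Lemma \ref{canon} separates these two pairs. If $\D(\iota)\cong\D(\iota+c_3)$, then $c_3\in\T$ by Lemmas \ref{canon} and \ref{maps}, contrary to Lemma \ref{triv}(4).

In $\D(0)$ and in $\D(c_3)$, four points have sum zero in $V\times V^*$ if and only if the number of them in a block has the same parity for all blocks. So an isomorphism between these two designs is an affine map of $V\times V^*$. However, the characteristic functions of their blocks have degrees $2$ and $3$ respectively. This completes the proof.
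\end{proof}

\end{document}
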